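\documentclass[reqno,english]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\title{On the strictification of homotopy Segal $E_\infty$-Hopf cooperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{recoll}[subsubsection]{Recollections}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathit{id}}
\newcommand{\AOp}{\mathsf{A}}
\newcommand{\BOp}{\mathsf{B}}
\newcommand{\EOp}{\mathsf{E}}
\newcommand{\KOp}{\mathsf{K}}
\newcommand{\LOp}{\mathsf{L}}
\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\EM}{EM}

\begin{document}

\begin{abstract}
Fresse and Guerra proved that a connected homotopy Segal $E_\infty$-Hopf cooperad can be replaced, up to weak-equivalence, by a strict one. We give a short and self-contained proof of this theorem. We embed the given cooperad in an object made of families indexed by chains of tree morphisms with one marked arrow. The families that are constant beyond the mark form a strict cooperad, and two explicit homotopies show that both inclusions are chain homotopy equivalences.

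The proof is functorial, covers symmetric and shuffle cooperads over any ground ring, and does not need the connectedness assumption.
\end{abstract}

\maketitle

\section*{Introduction}

\setcounter{section}{-1}

Our purpose is to give an elementary proof of the strictification theorem of Fresse and Guerra~\cite[Theorem 2.5.1]{FresseGuerra}. These authors model the cochains of a topological operad by a collection of algebras $\AOp(T)$ over the Barratt--Eccles operad, indexed by trees. Tree morphisms act through coproduct operators, subtree inclusions act through facet operators, and a Segal condition says that $\AOp(T)$ is weakly-equivalent to the coproduct of the algebras attached to the vertices of $T$. The object is \emph{strict} if the coproduct operators compose functorially. In a \emph{homotopy} Segal $E_\infty$-Hopf cooperad, they only do so up to a coherent system of cubical homotopies. The theorem asserts that a connected object of the second kind, symmetric or shuffle, is weakly-equivalent to a connected strict one.

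The original proof is the only earlier one that we know of. It resolves the category of trees by a category enriched in coalgebras over the Barratt--Eccles operad. The hom-objects are shown to be contractible and of finite rank, and are then dualized to form two cosimplicial cobar constructions. The Segal condition is checked in each cosimplicial degree and is carried through totalization by an Eilenberg--Zilber argument.

We replace all these steps by one construction. An element $a\in\AOp(S)$ has a homotopy coproduct for each chain of tree morphisms ending at $S$, and these coproducts satisfy face and degeneracy relations. We mark one arrow in each chain, and we let $\LOp(S)$ consist of all families, indexed by marked chains, that satisfy the same relations, except that a chain is only required to split at the trees that precede the mark. Splitting at a tree that follows the mark is used instead to \emph{define} the coproduct operators of $\LOp$. The families that are constant beyond the mark form a strict subobject $\KOp$, so that we have a zigzag
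\begin{equation*}
\AOp\longrightarrow\LOp\longleftarrow\KOp.
\end{equation*}
Two one-line formulas show that these maps are chain homotopy equivalences on each tree, and the Segal condition is then inherited from $\AOp$. We never dualize a sum over chains, and so we need no finiteness property of the category of trees. This is why the connectedness assumption can be dropped.

The ideas behind the construction are classical. If we disregard facets and algebra structures, then $\KOp$ is dual to the rectification of a homotopy coherent diagram of spaces by homotopy colimits over comma categories, which goes back to Boardman and Vogt~\cite{BoardmanVogt,Vogt}. Our first homotopy is the usual contraction onto a terminal object (see Steimle~\cite[\S\S 3, 5]{Steimle} for an account, and Berger--Moerdijk~\cite{BergerMoerdijk} for a model-categorical approach). Marked chains also index Vogt's homotopy morphisms. What has to be arranged here is a zigzag of \emph{strict} morphisms, compatible with facets, in which tensor factors are never permuted, because the tensor product of Barratt--Eccles algebras is not symmetric.

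We need two properties of the Barratt--Eccles operad that were found by Fresse and Guerra \cite[Propositions A.4 and A.6]{FresseGuerra}: coproducts of algebras are chain homotopy equivalent to tensor products, and the connection of the interval is a morphism of algebras. We give shorter proofs of both. For the first one, we keep their homotopy, but we write it as a join homotopy in the sense of Brumfiel, Medina-Mardones and Morgan~\cite{BrumfielMedinaMorgan,BrumfielMorgan}. Its compatibility with operadic composition then reduces to a single identity. (Related identities for the Eilenberg--Zilber homotopy go back to Shih, see Franz~\cite{Franz}.) For the second one, a choice of basis reduces the claim to an observation on the first letters of permutations, in the spirit of the computation of cones by Berger and Fresse~\cite[\S 3.2]{BergerFresse}. Thus we only take definitions from~\cite{FresseGuerra}. The only results that we import are the construction of the Barratt--Eccles operad and of its action on cochains~\cite{BergerFresse}.

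\medskip
A preliminary section fixes the notation and recalls the definitions. The construction and the proof of the theorem occupy Section~\ref{sec:strictification}. The two statements on the Barratt--Eccles operad are proved in the appendix, which does not depend on Section~\ref{sec:strictification}.

\medskip
We fix a commutative ground ring $\kk$. Our dg modules are $\mathbb{Z}$-graded, their differential $\delta$ has degree $-1$, and tensor products of maps obey the Koszul sign rule. A weak-equivalence is a quasi-isomorphism. We write $\EOp$ for the chain Barratt--Eccles operad, with $\EOp(0)=\kk$, and $\vee$ for the coproduct of $\EOp$-algebras. The diagonal of $\EOp$ makes the category of $\EOp$-algebras monoidal under $\otimes$, with $\kk$ as unit. We call a morphism of $\EOp$-algebras a chain homotopy equivalence when the underlying morphism of dg modules is one.

\section{Background}\label{sec:background}

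We restate the definitions of~\cite[\S\S 1.1, 2.1]{FresseGuerra}. We label the coordinates of cubes by trees rather than by integers, which removes all index shifts from the formulas.

\subsection{Conventions on trees and chains}

Trees are rooted, have numbered leaves and at least one vertex, and every vertex has at least one ingoing edge. We identify isomorphic trees. The morphisms are the composites of edge contractions. A tree is \emph{reduced} if all its vertices have at least two ingoing edges. A \emph{decomposition} of a tree is a collection of subtrees whose vertex sets form a partition of its vertex set.

A \emph{chain} is a sequence of morphisms $T\to T_k\to\dots\to T_1\to S$ with $k\geq 0$. We write it as a word $\omega=T\alpha S$, where $\alpha=T_k\cdots T_1$ is the possibly empty word of \emph{inner letters}. The morphisms are understood, and a letter always means an occurrence of a tree at a given position. We write $\omega-U$ for the chain obtained by deleting an inner letter $U$ and composing the two adjacent morphisms. For any letter $U$, we write $\omega+U$ for the chain obtained by replacing $U$ with $UU$, which stands for the identity morphism.

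Given a subtree $\Sigma\subset S$, we replace each letter $U$ of $\omega$ by the pre-image $U_\Sigma\subset U$ of $\Sigma$ to get a chain $\omega_\Sigma$ of the same length, which ends at $\Sigma$. A permutation $\sigma$ of the leaves gives a chain $\sigma\omega$ in the same letterwise manner. Both operations commute with the deletion and the doubling of letters.

\subsection{Recollections on the cochain algebra of the interval}

Let $I$ be the $\EOp$-algebra of normalized cochains on $\Delta^1$. We use the basis $(1,c,e)$ of $I$, where $1$ is the unit, $c$ is dual to the vertex $\underline{1}$, and $e=\delta c$. We have the unit map $s:\kk\to I$, the faces $d_0,d_1: I\to\kk$ and the connection $\nabla: I\to I\otimes I$. These maps preserve units, and
\begin{gather*}
d_0(c)=1,\qquad d_1(c)=0,\qquad d_0(e)=d_1(e)=0,\\
\nabla(c)=c\otimes c,\qquad\nabla(e)=e\otimes c+c\otimes e.
\end{gather*}
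We read off the relations
\begin{equation}\label{eq:connection}
(d_0\otimes\id)\nabla=\id=(\id\otimes d_0)\nabla,\qquad
(d_1\otimes\id)\nabla=sd_1=(\id\otimes d_1)\nabla.
\end{equation}
The maps $s$, $d_0$, $d_1$ are morphisms of $\EOp$-algebras because they are induced by simplicial maps. The connection is one as well, by Proposition~\ref{prop:connection}.

For a chain $T\alpha S$, let $I^\alpha$ be the tensor product of one copy of $I$ for each letter of $\alpha$, in the order of the word, and let $1^\alpha$ be its unit. If $U$ is an inner letter, then $d_0^U$, $d_1^U$ and $s^U$ are the operators that apply $d_0$, $d_1$ and $\nabla$, respectively, to the factor labeled by $U$. For the two end letters, we set $s^T(z)=1\otimes z$ and $s^S(z)=z\otimes 1$, where $z\in I^\alpha$. We keep this notation when further tensor factors are present. Operators that act on different factors commute.

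\subsection{Recollections on homotopy Segal $E_\infty$-Hopf cooperads}

All our cooperads are $E_\infty$-Hopf cooperads, and we usually omit this qualifier.

\begin{defn}\label{defn:cooperad}
A \emph{homotopy Segal shuffle pre-cooperad} $\AOp$ consists of an $\EOp$-algebra $\AOp(T)$ for each tree $T$, and of morphisms of $\EOp$-algebras
\begin{equation*}
\rho_{T\alpha S}:\AOp(S)\to\AOp(T)\otimes I^\alpha,\qquad i_{\Sigma,S}:\AOp(\Sigma)\to\AOp(S),
\end{equation*}
the coproduct and facet operators, given for all chains and all subtrees. The facet operators are functorial with respect to inclusions, and the following relations hold, where $\omega$ is a chain from $T$ to $S$:
\begin{align}
\rho_{SS} & =\id,\tag{H0}\\
d_0^U\rho_\omega & =\rho_{\omega-U}\quad\text{for each inner letter $U$},\tag{H1}\\
d_1^U\rho_{T\alpha U\beta S} & =(\rho_{T\alpha U}\otimes\id)\,\rho_{U\beta S},\tag{H2}\\
s^U\rho_\omega & =\rho_{\omega+U}\quad\text{for each letter $U$},\tag{H3}\\
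\rho_\omega\,i_{\Sigma,S} & =(i_{T_\Sigma,T}\otimes\id)\,\rho_{\omega_\Sigma}.\tag{H4}
\end{align}
A \emph{symmetric} pre-cooperad also carries an action $\sigma^*:\AOp(\sigma T)\to\AOp(T)$ of the permutations, by morphisms of $\EOp$-algebras that commute with the coproduct and facet operators. In either setting, $\AOp$ is a \emph{homotopy Segal cooperad} if it satisfies the Segal condition: for each decomposition $\Sigma_1,\dots,\Sigma_m$ of a tree $T$, the facet operators induce a weak-equivalence
\begin{equation*}
\AOp(\Sigma_1)\vee\dots\vee\AOp(\Sigma_m)\xrightarrow{\sim}\AOp(T).
\end{equation*}

We say that $\AOp$ is \emph{strict} if $\rho_{T\alpha S}(a)=\rho_{TS}(a)\otimes 1^\alpha$ for all chains and all $a$, and \emph{connected} if $\AOp(T)=0$ whenever $T$ is not reduced. A \emph{morphism} is a collection of $\EOp$-algebra morphisms $\phi_T:\AOp(T)\to\BOp(T)$ that commute with all structure operators. It is a \emph{weak-equivalence} if each $\phi_T$ is one.
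\end{defn}

Relations (H1)--(H4) are Figures 1--4 of~\cite{FresseGuerra}. The normalization (H0) is tacit in the definition given there, and appears as the counit relation in~\cite[Construction 2.5.8]{FresseGuerra}. For a strict object, the relations just say that the operators $\rho_{TS}$ are functorial and compatible with facets, so that we recover~\cite[Definition 1.1.1]{FresseGuerra}.

\section{The strictification of homotopy Segal $E_\infty$-Hopf cooperads}\label{sec:strictification}

We fix a homotopy Segal pre-cooperad $\AOp$, symmetric or shuffle. We build the zigzag $\AOp\to\LOp\leftarrow\KOp$ in a first subsection, and we prove that it consists of weak-equivalences in a second one.

\subsection{The pre-cooperad of marked chains}

A \emph{marked chain} is a chain with one distinguished morphism. We indicate this morphism by a bar, as in $T\alpha|\beta S$, where $\alpha$ and $\beta$ may be empty. The bar stays in place when we delete a letter, so that a composite with the marked morphism is marked. When we double a letter, both copies lie on the same side of the bar.

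\begin{constr}\label{constr:L}
For a tree $S$, we let
\begin{equation*}
\LOp(S)\subset\prod_{T\alpha|\beta S}\AOp(T)\otimes I^\alpha\otimes I^\beta
\end{equation*}
consist of the families $x=(x_\omega)$, indexed by the marked chains that end at $S$, such that:
\begin{align}
d_0^Ux_\omega & =x_{\omega-U}\quad\text{for each inner letter $U$},\tag{L1}\\
d_1^Ux_{T\alpha U\alpha'|\beta S} & =(\rho_{T\alpha U}\otimes\id)\,x_{U\alpha'|\beta S},\tag{L2}\\
s^Ux_\omega & =x_{\omega+U}\quad\text{for each letter $U$}.\tag{L3}
\end{align}
Each relation equates two morphisms of $\EOp$-algebras, so that $\LOp(S)$ is an $\EOp$-algebra. For any word $\gamma$, the functor $-\otimes I^\gamma$ preserves products and kernels, since $I^\gamma$ is free of finite rank. Hence $\LOp(S)\otimes I^\gamma$ is the $\EOp$-algebra of the families that satisfy the same relations, with an additional inert factor $I^\gamma$ on the right.

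We define coproduct operators $\rho_{U\gamma S}:\LOp(S)\to\LOp(U)\otimes I^\gamma$, facet operators, and maps $\eta:\AOp(S)\to\LOp(S)$ by the formulas
\begin{align}
(\rho_{U\gamma S}\,x)_{T\alpha|\beta U} & =d_1^Ux_{T\alpha|\beta U\gamma S},\label{eq:rho}\\
(i_{\Sigma,S}\,x)_\omega & =(i_{T_\Sigma,T}\otimes\id)\,x_{\omega_\Sigma},\label{eq:facet}\\
(\eta a)_{T\alpha|\beta S} & =\rho_{T\alpha\beta S}(a),\label{eq:eta}
\end{align}
where $T$ is the first letter of $\omega$. In the symmetric case, we also set $(\sigma^*x)_\omega=(\sigma^*\otimes\id)\,x_{\sigma\omega}$.
\end{constr}

\begin{prop}\label{prop:L}
These formulas make $\LOp$ a homotopy Segal pre-cooperad, symmetric if $\AOp$ is so, and $\eta:\AOp\to\LOp$ is a morphism.
\end{prop}

\begin{proof}
Each component of each map is a morphism of $\EOp$-algebras, so we only have to check relations.

\textit{The coproduct operators.} Let $x\in\LOp(S)$. We double the letter $U$ in $T\alpha|\beta U\gamma S$ and call the two copies $U_1$ and $U_2$. By (L3) and~\eqref{eq:connection}, the two elements
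\begin{equation}\label{eq:doubling}
d_1^{U_1}x_{T\alpha|\beta U_1U_2\gamma S}\qquad\text{and}\qquad d_1^{U_2}x_{T\alpha|\beta U_1U_2\gamma S}
\end{equation}
are both obtained from $d_1^Ux_{T\alpha|\beta U\gamma S}$ by inserting $1$ between $I^\beta$ and $I^\gamma$.

The family~\eqref{eq:rho} inherits (L1)--(L3) at the letters of $T\alpha\beta$ from $x$, because these relations do not involve the factor labeled by $U$. Its remaining relation is (L3) at the last letter $U$, which is our description of the second element of~\eqref{eq:doubling}. Thus $\rho_{U\gamma S}$ does take values in $\LOp(U)\otimes I^\gamma$.

Relation (H0) holds since $d_1^Sx_{T\alpha|\beta SS}=d_1^S(x_{T\alpha|\beta S}\otimes 1)=x_{T\alpha|\beta S}$, where $d_1^S$ refers to the inner copy of $S$. Relation (H1) follows from (L1) at the letters of $\gamma$. For a chain $U\gamma V\gamma'S$ split at $V$, the two sides of (H2) send $x$ to the family whose component at $T\alpha|\beta U$ is
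\begin{equation*}
d_1^Ud_1^Vx_{T\alpha|\beta U\gamma V\gamma'S}.
\end{equation*}
Relation (H3) at a letter of $\gamma S$ follows from (L3) at that letter. At the first letter $U$, it is our description of the first element of~\eqref{eq:doubling}.

\textit{The facet operators and the permutations.} The family~\eqref{eq:facet} satisfies (L1) and (L3) because $\omega\mapsto\omega_\Sigma$ commutes with deletion and doubling. It satisfies (L2) by relation (H4) in $\AOp$, applied to the chain $T\alpha U$ and to the subtree $U_\Sigma\subset U$. The facet operators of $\LOp$ are functorial, since pre-images and the facet operators of $\AOp$ are so. The two sides of (H4) for a chain $U\gamma S$ send $x\in\LOp(\Sigma)$ to the family whose component at $T\alpha|\beta U$ is
\begin{equation*}
(i_{T_\Sigma,T}\otimes\id)\,d_1^{U_\Sigma}x_{(T\alpha|\beta U\gamma S)_\Sigma}.
\end{equation*}
The same verifications, with $\sigma\omega$ in place of $\omega_\Sigma$, show that the maps $\sigma^*$ are well defined, form an action and commute with the coproduct operators. They commute with the facet operators componentwise, because they do so in $\AOp$.

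\textit{The map $\eta$.} Relations (L1)--(L3) for $\eta a$ are instances of (H1)--(H3) in $\AOp$. By (H2), we have
\begin{equation*}
(\rho_{U\gamma S}\,\eta a)_{T\alpha|\beta U}=d_1^U\rho_{T\alpha\beta U\gamma S}(a)=(\rho_{T\alpha\beta U}\otimes\id)\,\rho_{U\gamma S}(a),
\end{equation*}
which means that $\rho_{U\gamma S}\,\eta=(\eta\otimes\id)\,\rho_{U\gamma S}$. Finally, $\eta$ commutes with facets by (H4), and with permutations by the equivariance of the coproduct operators of $\AOp$.
\end{proof}

We now single out the strict object.

\begin{constr}\label{constr:K}
We let $\KOp(S)\subset\LOp(S)$ be the subalgebra of the families such that
\begin{equation}\label{eq:K}
x_{T\alpha|\beta S}=x_{T\alpha|S}\otimes 1^\beta
\end{equation}
for all marked chains, and we write $\iota:\KOp(S)\to\LOp(S)$ for the inclusion.

A family of the form~\eqref{eq:K} automatically satisfies (L1) and (L3) at the letters to the right of the bar, because the operators $d_0^U$ and $s^U$ preserve units. An element of $\KOp(S)$ therefore amounts to a family $(x_{T\alpha|S})$ that satisfies (L1)--(L3) at the letters of $T\alpha$. In particular, we get a retraction $p:\LOp(S)\to\KOp(S)$ of $\iota$ by setting $(px)_{T\alpha|S}=x_{T\alpha|S}$.
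\end{constr}

\begin{prop}\label{prop:K}
The subalgebras $\KOp(S)$ are preserved by the structure operators of $\LOp$ and form a strict Segal pre-cooperad.
\end{prop}

\begin{proof}
Facets and permutations do not act on the cubical factors, and so preserve~\eqref{eq:K}. For $x\in\KOp(S)$, formula~\eqref{eq:rho} becomes
\begin{equation*}
(\rho_{U\gamma S}\,x)_{T\alpha|\beta U}=x_{T\alpha|S}\otimes 1^\beta\otimes 1^\gamma.
\end{equation*}
Hence $\rho_{US}(x)\in\KOp(U)$ and $\rho_{U\gamma S}(x)=\rho_{US}(x)\otimes 1^\gamma$.
\end{proof}

A morphism $\phi:\AOp\to\BOp$ acts on families componentwise, through the maps $\phi_T\otimes\id$. Thus $\LOp=\LOp_{\AOp}$ and $\KOp=\KOp_{\AOp}$ are functors of $\AOp$, and $\eta$ and $\iota$ are natural.

\subsection{The strictification theorem}

We can now state the result. Its connected case gives~\cite[Theorem 2.5.1]{FresseGuerra}.

\begin{thm}\label{thm:main}
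Let $\AOp$ be a homotopy Segal $E_\infty$-Hopf cooperad, symmetric or shuffle. Then $\LOp$ is a homotopy Segal $E_\infty$-Hopf cooperad of the same kind, $\KOp$ is a strict one, and the natural morphisms
\begin{equation*}
\AOp\xrightarrow{\ \eta\ }\LOp\xleftarrow{\ \iota\ }\KOp
\end{equation*}
are weak-equivalences. More precisely, they are chain homotopy equivalences on each tree. If $\AOp$ is connected, then so are $\LOp$ and $\KOp$.
\end{thm}

The proof rests on two lemmas. Both use the contraction of the interval given by the map $q=sd_0: I\to I$ and by the map $h: I\to I$ of degree one such that
\begin{equation*}
h(1)=h(c)=0,\qquad h(e)=c-1.
\end{equation*}
These maps satisfy $\delta h+h\delta=\id-q$.

\begin{lemm}\label{lemm:first}
The map $p\eta:\AOp(S)\to\KOp(S)$ is a chain homotopy equivalence.
\end{lemm}

\begin{proof}
Define $\pi:\KOp(S)\to\AOp(S)$ by $\pi(x)=x_{S|S}$. We have $\pi p\eta=\rho_{SS}=\id$. Now define a chain map $G:\KOp(S)\to\KOp(S)\otimes I$ by
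\begin{equation*}
(Gx)_{T\alpha|S}=x_{T\alpha S|S}\in\AOp(T)\otimes I^\alpha\otimes I.
\end{equation*}
This family satisfies (L1)--(L3) at the letters of $T\alpha$ because $x$ does. At the new inner letter $S$, relations (L1) and (L2) for $x$ read
\begin{equation*}
d_0^Sx_{T\alpha S|S}=x_{T\alpha|S},\qquad d_1^Sx_{T\alpha S|S}=\rho_{T\alpha S}(x_{S|S}).
\end{equation*}
In other words, $(\id\otimes d_0)G=\id$ and $(\id\otimes d_1)G=p\eta\pi$. Since $d_1h\delta=d_1-d_0$, the map $(\id\otimes d_1h)G$ is a chain homotopy between $p\eta\pi$ and the identity.
\end{proof}

\begin{lemm}\label{lemm:second}
The maps $\iota:\KOp(S)\to\LOp(S)$ and $p:\LOp(S)\to\KOp(S)$ are inverse chain homotopy equivalences.
\end{lemm}

\begin{proof}
We have $p\iota=\id$. For a word $\beta$ of length $l$, we consider the usual tensor contraction of $I^\beta$:
\begin{equation*}
h_l=\sum_{j=1}^l\id^{\otimes j-1}\otimes h\otimes q^{\otimes l-j},\qquad\delta h_l+h_l\delta=\id-q^{\otimes l}.
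\end{equation*}
For $x\in\LOp(S)$, we set
\begin{equation*}
(Hx)_{T\alpha|\beta S}=(\id\otimes h_l)\,x_{T\alpha|\beta S}.
\end{equation*}
We claim that $Hx\in\LOp(S)$. The relations at the letters to the left of the bar are inherited from $x$, since they do not involve $I^\beta$. The relations at the letters to the right follow from
\begin{equation*}
d_0^Uh_l=h_{l-1}d_0^U\qquad\text{and}\qquad s^Uh_l=h_{l+1}s^U.
\end{equation*}
The first identity holds because $d_0h=0$ and $d_0q=d_0$. The second one holds at the last letter $S$ because $h(1)=0$ and $q(1)=1$. At a letter of $\beta$, it holds because
\begin{equation*}
\nabla q=(q\otimes q)\nabla\qquad\text{and}\qquad\nabla h=(h\otimes q+\id\otimes h)\nabla.
\end{equation*}
Indeed, both sides of the former relation send $1$ and $c$ to $1\otimes 1$ and vanish on $e$. Both sides of the latter vanish on $1$ and $c$, and on $e$ it reads
\begin{equation*}
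c\otimes c-1\otimes 1=(c-1)\otimes 1+c\otimes(c-1).
\end{equation*}
This proves the claim. By (L1), we have $(\id\otimes q^{\otimes l})\,x_{T\alpha|\beta S}=x_{T\alpha|S}\otimes 1^\beta$, and therefore $\delta H+H\delta=\id-\iota p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:L} and~\ref{prop:K}, the maps $\eta$ and $\iota$ are morphisms of pre-cooperads, and $\KOp$ is strict. By the two lemmas, $\iota$, $p$ and $p\eta$ are chain homotopy equivalences on each tree, and hence so is $\eta$.

A decomposition $\Sigma_1,\dots,\Sigma_m$ of a tree $T$ gives a commutative diagram
\begin{equation*}
\xymatrix{ \bigvee_j\AOp(\Sigma_j)\ar[r]\ar[d] & \bigvee_j\LOp(\Sigma_j)\ar[d] & \bigvee_j\KOp(\Sigma_j)\ar[l]\ar[d] \\
\AOp(T)\ar[r]^{\eta} & \LOp(T) & \KOp(T).\ar[l]_{\iota} }
\end{equation*}
The upper horizontal maps are chain homotopy equivalences by Corollary~\ref{cor:coproducts}. The left vertical map is a weak-equivalence by assumption. The other two vertical maps are therefore weak-equivalences, which is the Segal condition for $\LOp$ and $\KOp$.

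Suppose finally that $\AOp$ is connected and that $S$ has a vertex with a single ingoing edge. The pre-image of this vertex under any morphism $T\to S$ is a subtree with one leaf, so $T$ is not reduced and $\AOp(T)=0$. Hence $\KOp(S)=\LOp(S)=0$.
\end{proof}

The construction also shows that the strict model is unique in the following sense.

\begin{cor}
If two strict Segal $E_\infty$-Hopf cooperads are joined by a zigzag of weak-equivalences of homotopy Segal $E_\infty$-Hopf cooperads, then they are joined by a zigzag of weak-equivalences of strict ones.
\end{cor}

\begin{proof}
The functor $\AOp\mapsto\KOp_{\AOp}$ preserves weak-equivalences by Theorem~\ref{thm:main}, and we apply it to the given zigzag. If $\AOp$ is strict, then~\eqref{eq:eta} shows that $\eta$ takes values in $\KOp_{\AOp}$. This provides a weak-equivalence $\AOp\to\KOp_{\AOp}$ at each end.
\end{proof}

\appendix

\renewcommand{\thesubsubsection}{\thesection.\arabic{subsubsection}}

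\section{Coproducts and connections for the Barratt--Eccles operad}

\setcounter{subsubsection}{0}

This appendix proves the two properties of $\EOp$-algebras used above. We first recall the structure of the operad from~\cite[\S\S 0, 1.1]{BergerFresse}.

\begin{recoll}[The Barratt--Eccles operad]
In degree $k$, the module $\EOp(r)$ is spanned by the sequences $w=(w_0,\dots,w_k)$ of permutations of $r$ letters, a sequence being zero if two consecutive terms agree. The differential is the alternating sum of the deletions of a term, and permutations act termwise. For $u=(u_0,\dots,u_l)$, the composite $w\circ_iu$ is a sum over the monotone lattice paths from $(0,0)$ to $(k,l)$. A path contributes the sequence of the composite permutations $w_x\circ_iu_y$ read along its vertices $(x,y)$, with one sign $-1$ for each pair formed by a vertical step and a later horizontal step.

We write $*$ for the generator of $\EOp(0)$, which gives the unit of an algebra, and $\mu\in\EOp(2)$ for the identity permutation, which gives the product. The augmentation $\epsilon:\EOp(r)\to\kk$ is given by $w(*,\dots,*)=\epsilon(w)*$. It is a counit for the coassociative diagonal
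\begin{equation*}
\Delta(w)=\sum w'\otimes w''=\sum_{j=0}^k(w_0,\dots,w_j)\otimes(w_j,\dots,w_k),
\end{equation*}
through which $\EOp$ acts on tensor products. This diagonal is a morphism of dg operads:
\begin{equation}\label{eq:Hopf}
\Delta(w\circ_iu)=\sum(-1)^{|u'||w''|}(w'\circ_iu')\otimes(w''\circ_iu'').
\end{equation}
\end{recoll}

We define the \emph{join} of $v=(v_0,\dots,v_k)$ and $w=(w_0,\dots,w_l)$ in $\EOp(r)$ by
\begin{equation*}
v\star w=(-1)^k(v_0,\dots,v_k,w_0,\dots,w_l).
\end{equation*}
This operation has degree one and commutes with the action of permutations.

\begin{lemm}\label{lemm:join}
We have the identities
\begin{gather}
\delta(v\star w)+\delta v\star w+(-1)^{|v|}v\star\delta w=\epsilon(v)w-\epsilon(w)v,\label{eq:join-boundary}\\
(v\star w)\circ_iu=\sum(-1)^{|u'||w|}(v\circ_iu')\star(w\circ_iu'').\label{eq:join-composition}
\end{gather}
\end{lemm}

\begin{proof}
In $\delta(v\star w)$, the deletions of the terms of $v$ give $-\delta v\star w$ if $k>0$, and $w$ if $k=0$. The deletions of the terms of $w$ give $-(-1)^kv\star\delta w$ if $l>0$, and $-v$ if $l=0$. This proves~\eqref{eq:join-boundary}.

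A path in $(v\star w)\circ_iu$ has exactly one horizontal step from $v_k$ to $w_0$, say at the height of $u_j$. Removing this step leaves an arbitrary path of $v\circ_iu'$ and an arbitrary path of $w\circ_iu''$, where $u'$ and $u''$ are the parts of $u$ that end and start at $u_j$. Apart from the signs of these two paths, the corresponding term has the sign $(-1)^{k+j(l+1)}$ on the left of~\eqref{eq:join-composition}, and $(-1)^{jl}(-1)^{k+j}$ on the right. These signs agree.
\end{proof}

\begin{prop}\label{prop:coproducts}
For all $\EOp$-algebras $A$ and $B$, the natural morphism of $\EOp$-algebras $\AW: A\vee B\to A\otimes B$ induced by $a\mapsto a\otimes 1$ and $b\mapsto 1\otimes b$ is a chain homotopy equivalence.
\end{prop}

\begin{proof}
The chain map $\EM: A\otimes B\to A\vee B$ such that $\EM(a\otimes b)=\mu(a,b)$ satisfies $\AW\EM=\id$, since $\mu(a\otimes 1,1\otimes b)=a\otimes b$. We construct a homotopy for the other composite.

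The coproduct $A\vee B$ is the free $\EOp$-algebra
\begin{equation*}
\EOp(A\oplus B)=\bigoplus_{m,n\geq 0}\EOp(m+n)\otimes_{\Sigma_m\times\Sigma_n}(A^{\otimes m}\otimes B^{\otimes n})
\end{equation*}
(here $\Sigma_m$ is the symmetric group), divided by the relations
\begin{equation}\label{eq:relations}
w(\dots,u(z_1,\dots,z_t),\dots)\equiv\pm(w\circ_iu)(\dots,z_1,\dots,z_t,\dots),\qquad t\geq 0.
\end{equation}
In these relations, $u(z_1,\dots,z_t)$ is evaluated in $A$ if $i\leq m$ and in $B$ if $i>m$, and the Koszul sign does not depend on $w$.

For $w\in\EOp(m+n)$, let $w|_A$ be obtained by plugging $*$ into the last $n$ inputs, and $w|_B$ by plugging $*$ into the first $m$ inputs. By definition of the action on $A\otimes B$, the map $\EM\AW$ is induced by the $\Sigma_m\times\Sigma_n$-equivariant chain maps
\begin{equation*}
\theta:\EOp(m+n)\to\EOp(m+n),\qquad\theta(w)=\sum\mu(w'|_A,w''|_B).
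\end{equation*}
We have $\epsilon\theta=\epsilon$. We also have $\theta(w\circ_iu)=\theta(w)\circ_iu$, where the inputs of $u$ are assigned to the same algebra as the input $i$. Indeed, if $i\leq m$, then $(w''\circ_iu'')|_B=\epsilon(u'')w''|_B$, so that~\eqref{eq:Hopf} gives
\begin{equation*}
\theta(w\circ_iu)=\sum(-1)^{|u||w''|}\mu(w'|_A\circ_iu,w''|_B)=\theta(w)\circ_iu.
\end{equation*}
If $i>m$, then we use $(w'\circ_iu')|_A=\epsilon(u')w'|_A$ in the same way.

We now set $J(w)=\sum w'\star\theta(w'')$. This map is equivariant, and~\eqref{eq:join-boundary} gives $\delta J+J\delta=\theta-\id$. By~\eqref{eq:Hopf} and~\eqref{eq:join-composition}, we have
\begin{equation*}
J(w\circ_iu)=\sum(-1)^{|u'||w''|}(w'\circ_iu')\star(\theta(w'')\circ_iu'')=J(w)\circ_iu.
\end{equation*}
Hence $J\otimes\id$ preserves the relations~\eqref{eq:relations}, and induces a chain homotopy between $\EM\AW$ and the identity of $A\vee B$.
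\end{proof}

\begin{cor}\label{cor:coproducts}
If the morphisms of $\EOp$-algebras $f_1,\dots,f_m$ are chain homotopy equivalences, then so is $f_1\vee\dots\vee f_m$.
\end{cor}

\begin{proof}
Tensor products preserve chain homotopy equivalences over any ring, and $\AW(f_1\vee f_2)=(f_1\otimes f_2)\AW$. This settles the case $m=2$, and the general case follows by induction.
\end{proof}

We now turn to the connection.

\begin{recoll}[The action on the cochains of the interval]
We specialize the definition of~\cite[\S\S 1.3, 2.2]{BergerFresse} to $\Delta^1$. Let $w=(w_0,\dots,w_k)\in\EOp(r)$, with $r\geq 1$. The table reduction of $w$ is a sum of sequences of length $r+k$ that take all values in $\{1,\dots,r\}$. Each sequence is cut into nonempty rows, numbered from $0$ to $k$. The last entries of the rows $0,\dots,k-1$, called caesuras, are exactly the entries whose value occurs again later. Row $j$ is an initial segment of what remains of $(w_j(1),\dots,w_j(r))$ when we erase the values of the non-caesura entries of the previous rows.

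Choose such a sequence and one of its entries. Label this entry by the edge $\underline{01}$, the earlier entries by the vertex $\underline{0}$, and the later ones by the vertex $\underline{1}$. Let $\tau_i$ be the simplex formed by concatenating the labels of the entries of value $i$. The value of $w(y_1,\dots,y_r)$ on the edge $\underline{01}$ is a signed sum, over all these choices, of the products $y_1(\tau_1)\cdots y_r(\tau_r)$. Degenerate simplices contribute zero.
\end{recoll}

\begin{lemm}\label{lemm:first-letter}
Let $y_1,\dots,y_r\in\{c,e\}$. If the coefficient of $e$ in $(w_0,\dots,w_k)(y_1,\dots,y_r)$ is nonzero, then $y_{w_j(1)}=e$ for all $j$.
\end{lemm}

\begin{proof}
Consider a nonzero product in the above sum. Then $\tau_i=\underline{1}$ if $y_i=c$, and $\tau_i=\underline{01}$ if $y_i=e$. Every caesura has the label $\underline{0}$, since otherwise the vertex $\underline{1}$ would be repeated in some $\tau_i$. No other entry has this label, since each $\tau_i$ ends with $\underline{1}$. So the $k$ caesuras are the first $k$ entries, and the next entry has the label $\underline{01}$. The rows $0,\dots,k-1$ thus have length one, nothing is ever erased, and the sequence starts with $w_0(1),\dots,w_k(1)$. Each simplex $\tau_{w_j(1)}$ therefore contains the vertex $\underline{0}$, which forces $y_{w_j(1)}=e$.
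\end{proof}

\begin{prop}\label{prop:connection}
The connection $\nabla: I\to I\otimes I$ is a morphism of $\EOp$-algebras.
\end{prop}

\begin{proof}
The map $\nabla$ is a unital chain map. We have to show that
\begin{equation*}
D=w(\nabla y_1,\dots,\nabla y_r)-\nabla w(y_1,\dots,y_r)
\end{equation*}
vanishes for $w=(w_0,\dots,w_k)$ and $y_i\in\{1,c,e\}$. An argument $y_i=1$ is removed by replacing $w$ with $w\circ_i*$, so we may assume that $r\geq 1$ and $y_i\in\{c,e\}$ for all $i$.

The four maps $d_0\otimes\id$, $d_1\otimes\id$, $\id\otimes d_0$, $\id\otimes d_1$ are morphisms of $\EOp$-algebras, and so are their composites with $\nabla$, by~\eqref{eq:connection}. They all annihilate $D$, which is therefore a multiple of $e\otimes e$. This basis element does not occur in the image of $\nabla$. The element $w(\nabla y_1,\dots,\nabla y_r)$ is a signed sum of terms
\begin{equation*}
(w_0,\dots,w_j)(y_1',\dots,y_r')\otimes(w_j,\dots,w_k)(y_1'',\dots,y_r''),
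\end{equation*}
with $y_i'\otimes y_i''\in\{c\otimes c,\,e\otimes c,\,c\otimes e\}$. If $e\otimes e$ occurred in such a term, then Lemma~\ref{lemm:first-letter} would give $y_i'=y_i''=e$ for $i=w_j(1)$, which is excluded. Hence $D=0$.
\end{proof}

\end{document}
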